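\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{num}{7pt}{7pt}{\itshape}{}{}{.}{ }{(\textbf{#2}) \textbf{#1}}
\theoremstyle{num}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\mdef}{\refstepcounter{theo}\par\medskip\noindent(\textbf{\thetheo}) }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The decomposition matrices of the Brauer algebra\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Brauer algebra $B_n(\delta)$ over a field $k$ comes by base change from an algebra over $\Z[\delta]$ \cite{Brauer}, and so do its cell modules $\Delta(\mu)$. There are three basic problems:
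\\
(1) label the simple modules $L(\lambda)$;
\\
(2) find the blocks;
\\
(3) find the decomposition numbers $D_{\lambda\mu}=[\Delta(\mu):L(\lambda)]$.

Problem (1) is solved over every field in \cite{GL}. Over $\C$, (2) was solved by Cox, De Visscher and Martin \cite{CDM1}, and (3) by Martin \cite{M}. For an integer parameter $d$, row $\lambda$ of the complex decomposition matrix $D^{(d)}$ lists the vertices of a hypercube $h_d(\lambda)$, and its entries are values of parabolic Kazhdan--Lusztig polynomials of type $D$. Here we treat (2) and (3) over an arbitrary field.

Martin's theorem was reproved in \cite{CD}, and has been extended to cyclotomic Brauer algebras over $\C$ (see \cite{GR}). In characteristic $p$, closed formulas were obtained by Shalile \cite{Sh} for $p>n$, and by Li and Tange \cite{LT} when all hook lengths of $\lambda$ are less than $p$. If $\delta$ is the image of an even integer, then Donkin and Tange \cite{DT} express the $D_{\lambda\mu}$ as tilting multiplicities for a symplectic group of rank at least $n$. These are values of $p$-Kazhdan--Lusztig polynomials by Riche and Williamson \cite{RW}. This leaves out $p=2$, $\delta=1$, and the categorical approach of \cite{BSW} also excludes characteristic $2$. For (2), a necessary condition is given in \cite{CDM2}, and the limit of the blocks as $n\to\infty$ is found in \cite{King}.

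We now preview the results. Let $k$ have characteristic $p>0$. We may take $\delta\in\Z$, since otherwise only the symmetric groups are involved (Lemma~\ref{le:generic}). All modules carry transposed labels, so the simple modules are labelled by $p$-restricted partitions.

\medskip\noindent
\textbf{A. The whole matrix, for every $p$ and $\delta$} (Theorem~\ref{th:KL}).
\[
D_{\lambda\mu}=\sum_{g\in S_m}\sgn(g)\;
n_p\bigl((Q-q)\rho+g\,e_N(\mu),\ (Q+q)\rho-e_N(\lambda)\bigr).
\]
Here $n_p$ is the value at $1$ of an antispherical $p$-Kazhdan--Lusztig polynomial of affine type $D_m$, and $e_N$ is Martin's embedding of partitions in Euclidean space. The integer $N$ is congruent to $\delta$, and $q,Q$ are powers of $p$, all subject to explicit lower bounds. This settles the missing case $p=2$, $\delta=1$. In the other cases the new features are that the formula is of type $D$, as over $\C$, and that the rank $m$ depends only on the number of parts of $\lambda$ and $\mu$.

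\medskip\noindent
\textbf{B. A closed form for every row supported on $p$-cores} (Theorem~\ref{th:main}).
We give a combinatorial criterion, necessary and sufficient, for a row of $D$ to involve only $p$-cores. Every such row equals the corresponding row of
\[
\prod_{d\equiv\delta \ (\mathrm{mod}\ p)} D^{(d)},
\]
and is again a hypercube. These rows include those found in \cite{Sh,LT}, and all rows of all blocks consisting of $p$-cores. Their hook lengths are unbounded. As many as $(p-1)/2$ factors can contribute, against at most two in \cite{LT}.

\medskip\noindent
\textbf{C. The blocks, for every $n$} (Theorem~\ref{th:blocks}).
The block relation is generated by the $p$-blocks of the symmetric groups and the blocks of the complex algebras $B_n(d)$ with $d\equiv\delta \pmod p$.

\medskip
The paper is arranged as follows. Section~\ref{s:Br} fixes notation and recalls Martin's theorem. In Section~\ref{s:blocks} we deform $p$ and $\delta$ together and prove C. Sections~\ref{s:data}--\ref{s:main} prove B, using translation arguments that descend from \cite{M,CD,LT}. The second part, Sections~\ref{s:back}--\ref{s:KL}, proves A and needs only Section~\ref{s:Br} from the first.

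\section{Brauer algebras and Brauer--Specht modules}\label{s:Br}

\mdef
Let $\Br(n,l)$ be the set of Brauer diagrams with $n$ top and $l$ bottom vertices, and $\Br^l(n,l)$ the subset with $l$ propagating lines. Diagrams are composed by stacking, each closed loop giving a factor $\delta$, and $B_n(\delta)=k\Br(n,n)$. Let $\Lambda^n$ be the set of partitions of $n,n-2,\dots$. For $\mu\in\Lambda^n$ of size $l$ put
\[
\Delta_n(\mu)=k\Br^l(n,l)\otimes_{kS_l}\mathcal S(\mu^T),
\]
where $\mathcal S$ denotes a Specht module and diagrams with fewer than $l$ propagating lines are set to zero. This module is called $\Delta_n(\mu)'$ in \cite{M}.

\mdef\label{pa:cell}
Write $\mu\prec\nu$ if $|\mu|<|\nu|$, or if $|\mu|=|\nu|$ and $\mu$ strictly dominates $\nu$. We use the following standard facts \cite{GL,CDM2,Wenzl}.

The module $\Delta_n(\mu)$ has a contravariant form defined over $\Z[\delta]$. Over a field of characteristic $p\geq0$, the quotient $L_n(\mu)$ by the radical of the form is nonzero exactly when $\mu$ is $p$-restricted, except that $L_n(\emptyset)=0$ if $\delta=0$ and $n>0$. The nonzero $L_n(\mu)$ are the simple modules, and they are absolutely simple. The composition factors $L_n(\nu)$ of the radical have $\nu\succ\mu$.

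The number $D_{\lambda\mu}$ does not depend on $n$, and for $|\lambda|=|\mu|$ it is a decomposition number of the symmetric group. Each cell module lies in one block. The resulting partition of $\Lambda^n$ is given by the connected components of the decomposition matrix.

In characteristic $0$ with $\delta\notin\Z$ the algebra is semisimple, and $\Delta_{n+1}(\mu)$ restricts to the sum of the $\Delta_n(\nu)$ with $\nu$ differing from $\mu$ by one box.

We regard the partitions as an orthonormal basis of a $\Q$-vector space. For restricted $\lambda$ we write the row of $D$, computed with $n=|\lambda|$, as
\[
P(\lambda)=\sum_\mu D_{\lambda\mu}\,\mu .
\]

\begin{lem}\label{le:generic}
{\rm (Cf.\ \cite[\S1.2]{DT}.)} If $\delta$ is not in the image of $\Z$ in $k$, then $D_{\lambda\mu}=0$ unless $|\lambda|=|\mu|$.
\end{lem}

\begin{proof}
The section of $B_n$ spanned by the diagrams with $l$ propagating lines consists of square matrices over $kS_l$, with product $(A,A')\mapsto A\Phi A'$. The matrix $\Phi$ has $\delta^{(n-l)/2}$ on the diagonal and involves only lower powers of $\delta$ elsewhere. So its determinant as a $\Z[\delta]$-linear map is monic. By semisimplicity over $\C$ its roots are integers. Hence $\Phi$ is invertible over $k$, every section has an identity, and $B_n$ is the direct product of the sections.
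\end{proof}

\mdef\label{pa:arcs}
Fix $\delta\in\Z$. The \emph{beads} of $\lambda$ are the entries of
\[
e_\delta(\lambda)=(\lambda_i-i+1-\delta/2)_{i\geq1},
\]
and the other points of $\Z-\delta/2$ are \emph{gaps}. Thus $\lambda$ is a $p$-core exactly when $x-p$ is a bead for every bead $x$. We usually just say \emph{core}.

Let $w\in\frac12\Z$. A bead $x$ is \emph{free at $w$} if $x=w$ or $2w-x$ is a gap. List the free beads by increasing distance from $w$, writing $1$ if $x>w$ and $0$ if $x\leq w$. This is the \emph{word at $w$}. Join each adjacent pair $01$ by a \emph{cap}, and repeat, ignoring letters already joined. What remains is a run of $1$s followed by $0$s. Join these $1$s in consecutive pairs from the left by \emph{curls}. Caps and curls are \emph{arcs}, and the other letters are \emph{singletons}. The construction has the following evident properties.
\begin{itemize}
\item No singleton lies between the ends of an arc, or before an end of a curl.
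\item Every letter before a singleton $1$ lies on an arc.
\item The first $1$ after any $0$ lies on a cap.
\item Deleting singletons does not change the arcs.
\end{itemize}
To \emph{flip} an arc is to reflect its two beads in $w$. This gives a partition strictly contained in $\lambda$. Let $h^w(\lambda)=h_{\delta+2w}(\lambda)$ be the set of partitions obtained by flipping any subset of the arcs at $w$. We identify a finite set of partitions with its sum.

\begin{theo}\label{th:Martin}
{\rm \cite[Theorem 7.1]{M}} In characteristic $0$, with parameter $d\in\Z$, we have $P(\lambda)=h_d(\lambda)$.
\end{theo}

In \cite{M} the first letter is changed when necessary, to make the number of $1$s even. This does not affect which pairs of letters are joined, so we have omitted it.

\section{Blocks}\label{s:blocks}

From now on $p>0$ and $\delta\in\Z$, and $D$ and $P(\lambda)$ refer to characteristic $p$.

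\mdef\label{pa:primes}
Let $R=\Z_p[[t]]$, a complete regular local ring of dimension two, with fraction field $K$. Let $B^R$ be the Brauer algebra over $R$ with parameter $\delta+t$. For a prime $\pp$ of height one, a subscript $\pp$ will refer to the Brauer algebra over the residue field of $R_\pp$. There are three cases.
\begin{enumerate}
\item[(i)] $\pp=(p)$. By Lemma~\ref{le:generic}, $P_\pp(\nu)$ is a row of the decomposition matrix of a symmetric group. It equals $\nu$ if $\nu$ is a core, and otherwise involves no core.
\item[(ii)] $\pp=(\delta+t-d)$ for an integer $d\equiv\delta\pmod p$. Then $P_\pp(\nu)=h_d(\nu)$.
\item[(iii)] In all other cases the characteristic is $0$ and the parameter is not an integer, so $P_\pp(\nu)=\nu$.
\end{enumerate}

The second part of the next lemma is a determinant argument of the kind familiar from Verma modules.

\begin{lem}\label{le:up}
Let $\lambda$ be restricted.
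\\
(I) For each $\pp$, $P(\lambda)$ is uniquely a sum of vectors $P_\pp(\nu)$. We call these its $\pp$-summands.
\\
(II) If $D_{\lambda\mu}\neq0$ and $\mu\neq\lambda$, then for some $\pp$ there is a $\pp$-summand $P_\pp(\nu)$ which involves $\mu$ and has $\nu\succ\mu$.
\end{lem}

\begin{proof}
Take $n=|\lambda|$, and lift a primitive idempotent belonging to $L(\lambda)$ to $f\in B^R$. Then $f\Delta^R(\mu)$ is free of rank $D_{\lambda\mu}$. Specialising at $\pp$ gives
\[
P(\lambda)=\sum_\nu \dim (fL_\pp(\nu))\,P_\pp(\nu).
\]
Uniqueness follows from unitriangularity.

For (II), the form gives a map $f\Delta^R(\mu)\to f\Delta^R(\mu)^*$ between free modules of the same positive rank. It vanishes modulo the maximal ideal, because $fL(\mu)=0$. So its determinant lies in a prime $\pp$ of height one. Then $f$ does not kill the radical of the form on $\Delta_\pp(\mu)$, and so does not kill some composition factor $L_\pp(\nu)$ of this radical.
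\end{proof}

That the blocks of a family of algebras are governed by codimension one is a general principle; see \cite{Thiel}. In our case it gives the following.

\begin{theo}\label{th:blocks}
The blocks of $B_n(\delta)$ in characteristic $p$ are the classes of the equivalence relation on $\Lambda^n$ generated by
\begin{enumerate}
\item[(a)] $\lambda\sim\mu$ if $\lambda,\mu$ have the same size and the same $p$-core;
\item[(b)] $\lambda\sim\mu$ if $\mu\in h_d(\lambda)$ for some integer $d\equiv\delta\pmod p$.
\end{enumerate}
\end{theo}

\begin{proof}
The algebra $B^K$ is split semisimple, so its central idempotents $z_\Omega$ are indexed by the subsets $\Omega\subseteq\Lambda^n$. Let $O$ be $R$ or a completion $\hat R_\pp$. A central idempotent over the residue field of $O$ lifts to an idempotent $z\in B^O$. This lift is central, since $zB^O(1-z)$ and $(1-z)B^Oz$ vanish by Nakayama's lemma. Hence $\Omega$ is a union of blocks over the residue field of $O$ if and only if $z_\Omega\in B^O$.

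Now $R=\bigcap_\pp (K\cap\hat R_\pp)$, and $B^R$ is free over $R$. So $\Omega$ is a union of blocks over $\F_p$ if and only if it is a union of blocks at every $\pp$. Apply (\ref{pa:primes}).
\end{proof}

\section{Decomposition data}\label{s:data}

\mdef
Call $\lambda$ \emph{tame} if it is a core, and every chain
\[
\mu_0=\lambda,\qquad \mu_i\in h_{d_i}(\mu_{i-1})\quad(1\leq i\leq r),
\]
with $d_1,\dots,d_r$ \emph{distinct} integers congruent to $\delta$ modulo $p$, consists of cores. This is a finite check, since a partition has arcs at only finitely many $w$.

In this section and the next, $p=2\ell+1$ is odd. We choose the integer $\delta$ to be even, so that beads are integers.

\subsection{Tracks}

\mdef
A \emph{wall} is a point $w\in\frac p2\Z$. The walls correspond to the integers $d=\delta+2w\equiv\delta\pmod p$. Numbering from a wall $w$, \emph{alcove $i$} is the open interval from $w+(i-1)p/2$ to $w+ip/2$. Reflection in $w$ exchanges alcoves $i$ and $1-i$.

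For $0\leq a\leq\ell$, \emph{track $a$} is the set of integers congruent to $\pm a$ modulo $p$. Reflections in walls preserve tracks. In a core, track $0$ is \emph{flush}: no gap lies below a bead.

Unless track $0$ is named, `track' will mean one of $1,\dots,\ell$. Such a track has one point in each alcove, and its \emph{state} is the set of alcoves where this point is a bead. We picture the tracks in a row. One track is \emph{nearer to $w$} than another if this holds for their points in alcove $1$. The nearest is track $1$ if $w\in p\Z$, and track $\ell$ otherwise.

A partition is a core if and only if track $0$ is flush and each state $U$ satisfies $U-2\subseteq U$. Such a state is determined by its largest even and largest odd elements. There is a unique wall, its \emph{centre}, such that these have sum $-1$ when we number from it. In that numbering the state is
\[
U_c=\{c,c-2,\dots\}\cup\{-c-1,-c-3,\dots\}
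\]
for some $c\geq0$. In particular
\[
U_0=\{i\leq0\},\qquad U_1=\{i\leq-1\}\cup\{1\},\qquad U_2=\{i\leq-2\}\cup\{0,2\}.
\]
A track with centre $w$ contributes one letter to the word at $w$ from each pair of alcoves $\{i,1-i\}$. These letters, and the bead $w$ if there is one, are \emph{native} at $w$. All other letters are \emph{foreign}.

\begin{lem}\label{le:native}
Suppose two cores differ by reflecting some free beads in a wall $w$. Then every bead that moves lies on a track with centre $w$, and no centre changes.
\end{lem}

\begin{proof}
In passing from one core to another, a residue class modulo $p$ may lose its top few beads or fill its first few gaps, but not both. So nothing moves on track $0$. On any other track the reflection exchanges the two residue classes. The beads that move are therefore the top few of one class, and they fill the first few gaps of the other in reverse order. If the top beads of these classes were in alcoves $i$ and $i'$, numbered from $w$, then $1-i=i'+2$. So $i+i'=-1$, and the move preserves this sum.
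\end{proof}

\mdef\label{pa:H}
If $h^w(\mu)$ consists of cores then, by the lemma, all foreign letters at $w$ are singletons. The arcs at $w$ are then determined by the native letters.

Now let $\lambda$ be tame. Flips at walls other than $w$ do not move the native beads of $w$. Hence, along a chain with distinct walls other than $w$, the arcs at $w$ do not change. So all the arcs of $\lambda$, at all walls, can be flipped independently. Let $H(\lambda)$ be the resulting hypercube of distinct cores. It has the following properties.
\begin{itemize}
\item It is row $\lambda$ of $\prod_{d\equiv\delta}D^{(d)}$, with the factors in any order. All but finitely many factors act trivially.
\item For each wall $w$ it is the sum of the $h^w(\mu)$ over those vertices $\mu$ in which no arc at $w$ has been flipped.
\end{itemize}

\subsection{The arcs of a tame partition}

\begin{lem}\label{le:types}
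In a tame partition each track meets at most one arc. Each arc at $w$ is of one of the following types, with states numbered from $w$.
\begin{center}\rm
\begin{tabular}{c|l|c|c|l}
type & arc & states & after flip & region\\ \hline
I & cap & $U_0,U_1$ & $U_1,U_0$ & between its tracks\\
II & curl & $U_1,U_1$ & $U_0,U_0$ & nearer to $w$ than its outer track\\
III & cap from the bead $w$ & $U_1$ & $U_0$ & nearer to $w$ than its track\\
IV & cap & $U_0,U_2$ & $U_2,U_0$ & between its tracks\\
V & cap on one track & $U_2$ & $U_1$ & farther from $w$ than its track
\end{tabular}
\end{center}
Arcs of types IV and V join consecutive letters.
\end{lem}

The last column defines the \emph{region} of the arc, a set of tracks other than its own.

\begin{proof}
Suppose a track has state $U_c$ with $c\geq3$. At the wall between its alcoves $c-2$ and $c-1$, its beads in alcoves $c-2$ and $c$ give a foreign $0$ followed by a foreign $1$. These cannot both be singletons. So only $U_0,U_1,U_2$ occur.

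A letter $1$ needs a gap below a bead on the same track. Thus $U_1$ gives a single $1$, at its centre. A state $U_2$ with centre $w$ gives a $1$ at $w$, from alcove $2$. It also gives a foreign $1$ at each of $w\pm p/2$, at distance less than $p/2$. There are no other $1$s. If no track has centre $w$ and state $U_2$, then all arcs at $w$ lie within distance $p/2$ of $w$, and the claims at $w$ follow.

Suppose then that track $e$ has centre $w$ and state $U_2$. Its $1$ at $w+p/2$ is a singleton. So all earlier letters at that wall lie on arcs, and are native there. Any track with centre $w$ and state $U_1$ or $U_2$ has a foreign letter at $w+p/2$ at distance less than $p/2$. Hence no such track is farther from $w$ than $e$. In particular $e$ is unique.

Now consider the word at $w$ from the $0$ which $e$ has in alcove $0$ onwards. The next $1$ lies on a cap, so is native, and so is the bead of $e$ in alcove $2$. This is the last $1$ in the word. It is joined to the letter just before it, and all other letters in this part of the word are singletons. The letter just before it is native. So it is either the $0$ of $e$ (type V), or comes from alcove $-1$ of a track in state $U_0$ farther from $w$ than $e$ (type IV). The other arcs at $w$ precede the $0$ of $e$. They are of types I--III, and use tracks nearer to $w$ than $e$.
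\end{proof}

\mdef
Let $A^-$ and $A^+$ be the intersection and the union of the states of a given track over all vertices of $H(\lambda)$. The \emph{range} of the track is the set of states between $A^-$ and $A^+$. Tracks on the same arc have the same range:
\[
\begin{array}{c|c|c}
\text{type}&A^-&A^+\\ \hline
\text{I--III}&\{i\leq-1\}&\{i\leq1\}\\
\text{IV}&\{i\leq-2\}\cup\{0\}&\{i\leq0\}\cup\{2\}\\
\text{V}&\{i\leq-2\}&\{i\leq2\}
\end{array}
\]
Two tracks are \emph{separated} if $A^+$ for one is contained in $A^-$ for the other.

\begin{lem}\label{le:sep}
Let $\gamma$ be an arc at $w$ of a tame partition, and $b$ a track in its region. Then either $b$ is separated from the tracks of $\gamma$, or $\gamma$ has type I--III and $b$ lies on an arc at $w$ of type I--III whose tracks all lie in the region of $\gamma$. If $\gamma$ has type I, so has this other arc.

If $\gamma$ has type V and $w\pm p/2\in p\Z$, then both or neither of $w\pm p/2$ are beads.
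\end{lem}

\begin{proof}
Suppose $b$ has centre $w$. Then it has a letter between the ends of $\gamma$ or, in type II, before the outer end. This excludes types IV and V. The letter lies on an arc, which is a cap under $\gamma$ if $\gamma$ is a cap, and which ends before the outer end of $\gamma$ in any case.

Suppose $b$ has another centre. Each state $U$ of $b$ occurs in a vertex with no arc flipped at $w$, and there the letters of $b$ at $w$ are singletons. So $b$ gives no letter from the alcove pair $\{0,1\}$ in types I--III, none from $\{-1,2\}$ in type IV, and none from either pair in type V. Thus $U$ contains both or neither member of each such pair. As $U-2\subseteq U$, the table shows that $U$ contains the set $A^+$ of $\gamma$ or lies in its set $A^-$. Flipping does not change the number of beads on a track, so the same alternative holds for all states of $b$.

Finally, a bead at just one of $w\pm p/2$ would be a foreign letter between the ends of an arc of type V.
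\end{proof}

\section{Translation}\label{s:trans}

\mdef
Let $\cP$ be the cone of non-negative rational combinations of the $P(\lambda)$. Let $0\leq a,b\leq\ell$, with $|a-b|=1$ or $a=b=\ell$. Define $F_{ab}\,\mu$ to be the sum of the partitions obtained from $\mu$ by moving a bead $x$ on track $a$ to a gap $x\pm1$ on track $b$. Its adjoint is $F_{ab}^*=F_{ba}$. A \emph{translation} is a non-negative rational combination of products of these operators, the empty product included.

\begin{lem}
Translations preserve $\cP$.
\end{lem}

\begin{proof}
Let $f\in B^R_n$ be as in the proof of Lemma~\ref{le:up}, and regard it as an idempotent of $B^R_{n+1}$. The vector $\sum_\mu \operatorname{rank}(f\Delta^R_{n+1}(\mu))\,\mu$ lies in $\cP$. By the restriction rule over $K$ it equals $\sum_{a,b}F_{ab}P(\lambda)$.

Count the beads on each track above some very low point. By Theorem~\ref{th:blocks} these counts are constant on the support of each $P(\nu)$. Different operators $F_{ab}$ change the counts in different ways. So each $F_{ab}P(\lambda)$ lies in $\cP$.
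\end{proof}

The next lemma needs no information about the rows involved. This matters, because we shall pass through cores that need not be tame.

\begin{lem}\label{le:trans}
Let $\kappa,\kappa'$ be cores and $\Psi$ a translation. Suppose that $\Psi\kappa'$ is $\kappa$ plus terms of smaller size, and that $\Psi^*\kappa$ has no term of size less than $|\kappa'|$. Then
\[
\langle P(\kappa),u\rangle\leq\langle P(\kappa'),\Psi^*u\rangle
\]
for every vector $u$ with non-negative coefficients.
\end{lem}

\begin{proof}
By Lemma~\ref{le:up}(I) and (\ref{pa:cell}), each $P(\nu)$ is $P_{(p)}(\nu)$ plus vectors $P_{(p)}(\nu')$ with $|\nu'|<|\nu|$. Inverting this relation shows that every core lies in the span of $\cP$, and that
\[
\kappa'=P(\kappa')+\sum_{|\nu|<|\kappa'|}a_\nu P(\nu)
\]
for some integers $a_\nu$. For $v$ in the span of $\cP$ let $c(v)$ be the coefficient of $P(\kappa)$ in $v$. The first hypothesis gives $c(\Psi\kappa')=1$. If $|\nu|<|\kappa'|$ then $\Psi P(\nu)$ lies in $\cP$ and, by the second hypothesis, does not involve $\kappa$. So $c(\Psi P(\nu))=0$. Hence $c(\Psi P(\kappa'))=1$, and $\Psi P(\kappa')-P(\kappa)\in\cP$. Now pair with $u$.
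\end{proof}

\mdef\label{pa:moves}
We shall use three moves $\kappa\mapsto\kappa'$ between cores. Each satisfies the hypotheses of Lemma~\ref{le:trans}.

\smallskip\noindent
\emph{Swap.} Suppose $a,b$ are adjacent tracks, and the state of $a$ consists of the state of $b$ and $j$ further alcoves. On any such partition $\Psi^*=F_{ab}^j/j!$ exchanges the two states, and $\Psi$ exchanges them back. Put $\kappa'=\Psi^*\kappa$.

\smallskip\noindent
\emph{Cap move.} Suppose adjacent tracks $a,b$ of $\kappa$ have the states of a cap of type I or IV, in the same order as for such a cap. Put $\Psi=F_{ab}$. Then $\kappa'=\Psi^*\kappa$ has the union $A^+$ of the two states on $a$, and their intersection $A^-$ on $b$. We have $\Psi\kappa'=\kappa+\kappa^-$, where $\kappa^-$ has the two states exchanged and is smaller than $\kappa$. Note that $\Psi^*$ gives the same result for either order of the two states. It gives zero if $a$ and $b$ have equal states.

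\smallskip\noindent
\emph{Wall move.} Let $Z$ consist of one wall, or of two walls a distance $p$ apart, and let $a\in\{1,\ell\}$ be the track nearest to them. Suppose that, for each $z\in Z$, exactly one of the two points of track $a$ closest to $z$ is a bead. Suppose that track $a$ is full below these points and empty above them. If $Z\subset p\Z$, suppose also that track $0$ is flush, with beads at all or none of the points of $Z$. Let $\sigma_z$ reflect in $z$ the bead of track $a$ closest to $z$. We claim that there is a self-adjoint translation $\Psi$ which acts on all such partitions, with the given track $0$, as
\[
\prod_{z\in Z}(1+\sigma_z).
\]

If $Z\not\subset p\Z$ then $F_{\ell\ell}$ acts as $\sum_z\sigma_z$. Take $\Psi=1+F_{\ell\ell}$ if $|Z|=1$, and $\Psi=F_{\ell\ell}+\frac12F_{\ell\ell}^2$ if $|Z|=2$.

If $Z\subset p\Z$, consider the triples $(y-1,y,y+1)$ with $y\in p\Z$, writing $\bullet$ for a bead and $\circ$ for a gap. Suppose first that $Z$ consists of beads, and let $j$ be the number of beads $y\geq\min Z$ on track $0$. Then $F_{01}^j$ moves each of these $j$ beads off track $0$, and $F_{10}^j$ refills the same $j$ points. A triple at $z\in Z$ passes through ${\bullet}{\circ}{\bullet}$ and contributes $1+\sigma_z$. Each of the other triples involved is ${\circ}{\bullet}{\circ}$ and contributes a factor $2$. So a positive multiple of $F_{10}^jF_{01}^j$ will do.

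If $Z$ consists of gaps, use $F_{01}^jF_{10}^j$ instead, with $j$ the number of gaps $y\leq\max Z$ on track $0$. The triples at $Z$ now pass through ${\circ}{\bullet}{\circ}$, and the other triples involved are ${\bullet}{\circ}{\bullet}$. The contributions are as before, and the claim is proved.

We apply this when track $a$ of $\kappa$ has centre $w$. Either its state is $U_1$ and $Z=\{w\}$, or its state is $U_2$ and $Z=\{w\pm p/2\}$. Let $\kappa'$ have state $U_0$, respectively $U_1$, instead. Then $\kappa$ is the unique largest term of $\Psi\kappa=\Psi\kappa'$, and $\kappa'$ is the unique smallest.

\section{The Decomposition Theorem}\label{s:main}

\begin{theo}\label{th:main}
Let $p$ be any prime, $\delta\in\Z$, and $\lambda$ a $p$-restricted partition. Row $\lambda$ of the decomposition matrix is supported on $p$-cores if and only if $\lambda$ is tame. In that case it equals row $\lambda$ of
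\[
\prod_{d\equiv\delta \ (\mathrm{mod}\ p)} D^{(d)},
\]
with the factors in any order. That is, $D_{\lambda\mu}=1$ if $\mu$ is obtained by flipping some of the arcs of $\lambda$, for all $d\equiv\delta$ together, and $D_{\lambda\mu}=0$ otherwise.
\end{theo}

We take $p$ odd until (\ref{pa:two}).

\subsection{The upper bound}

\begin{pr}\label{pr:upper}
If $\lambda$ is tame and $\mu\in H(\lambda)$, then $D_{\lambda\mu}\leq1$.
\end{pr}

\begin{proof}
Start with $(\kappa,u)=(\lambda,\mu)$. We repeatedly replace $(\kappa,u)$ by $(\kappa',\Psi^*u)$, using the moves of (\ref{pa:moves}). By Lemma~\ref{le:trans} we always have $D_{\lambda\mu}\leq\langle P(\kappa),u\rangle$.

In a swap, the name and range of a track travel with its state. Throughout, track $0$ will be unchanged. Every other track will have a state in its range, with the same number of beads, in $\kappa$ and in all terms of $u$. So two adjacent separated tracks can be swapped by a single translation in all of these at once. We swap only separated tracks, and ranges only shrink. Hence \emph{two tracks which are not separated are still in their original order}.

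\emph{Step 1.} Take the arcs of types I and IV, inner caps first. Bring the two tracks of the arc together by swaps, and apply the cap move. Whether or not the arc was flipped in $\mu$, its tracks now have states $A^+$ and $A^-$ in both $\kappa$ and $u$. Shrink their ranges to these single states. They are then separated from every track that has their old range.

The required swaps are available. Indeed, a track in the way which is not separated from those of the arc must have been in its region from the start. By Lemma~\ref{le:sep} it lay on an inner cap of type I. That cap has already been treated, so the track is separated after all.

\emph{Step 2.} For each wall $w$, list the tracks on its arcs of types II and III as $t_1,\dots,t_r$, the nearest to $w$ first. In $\kappa$ each has state $U_1$, and in $u$ each has state $U_0$ or $U_1$. If $r\geq2$, swap $t_1,t_2$ into the two places nearest to $w$. This is possible by Lemma~\ref{le:sep}, as in Step 1. Apply the wall move. Now $t_1$ has state $U_0$ in $\kappa$, while $u$ has one term for each of the states $U_0,U_1$ of $t_1$. Apply the cap move to $t_1,t_2$. Exactly one of the two terms survives, and the two tracks have states $A^+,A^-$ in both $\kappa$ and $u$. Shrink their ranges, and continue with $t_3,t_4$, and so on.

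\emph{Step 3.} At this point $u$ is a single partition. It can differ from $\kappa$ only on the tracks $t_r$ with $r$ odd, and on the tracks of type V. Take these in turn. Swap the track to the end of the row on the side of its region, which is again possible by Lemma~\ref{le:sep}, and apply the wall move. In type V the condition on track $0$ holds by the last part of that lemma. All the states produced lie in the range of the track.

At the end, $u$ is $\kappa$ plus terms of larger size. Hence $\langle P(\kappa),u\rangle=1$.
\end{proof}

\subsection{Completion of the proof}

\mdef\label{pa:equal}
\emph{If $\lambda$ is tame then $P(\lambda)=H(\lambda)$.}
By (\ref{pa:primes}) and (\ref{pa:H}), $H(\lambda)$ is a sum of vectors $P_\pp(\nu)$ for every $\pp$. Suppose that $P(\lambda)\neq H(\lambda)$, and let $\mu$ be $\prec$-maximal among the partitions at which they differ. Then $\mu\neq\lambda$. By unitriangularity, $P_\pp(\nu)$ has the same multiplicity in both whenever $\nu\succ\mu$.

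If $\mu\notin H(\lambda)$ then $D_{\lambda\mu}>0$. Lemma~\ref{le:up}(II) gives a summand $P_\pp(\nu)$ of $P(\lambda)$ which involves $\mu$ and has $\nu\succ\mu$. This is also a summand of $H(\lambda)$, a contradiction.

If $\mu\in H(\lambda)$ then $D_{\lambda\mu}=0$, by Proposition~\ref{pr:upper}. Choose a wall $w$ at which an arc has been flipped to obtain $\mu$. Then $h^w(\mu)$ has multiplicity $0$ in $H(\lambda)$, and so multiplicity $-1$ in $P(\lambda)$. This contradicts Lemma~\ref{le:up}(I).

\mdef
\emph{If $P(\lambda)$ is supported on cores then $\lambda$ is tame.}
Let $\mu\neq\lambda$ lie in the support. The prime in Lemma~\ref{le:up}(II) must be of the kind (\ref{pa:primes})(ii). So $\mu\in h^w(\nu)$ for some wall $w$ and some larger $\nu$ in the support. Iterating, we see that $\mu$ is reached from $\lambda$ by such steps between cores. By Lemma~\ref{le:native}, $\mu$ has the same centres as $\lambda$.

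Let $s_w(\mu)$ be the total displacement, from $\lambda$ to $\mu$, of the beads on the tracks with centre $w$. A step at $w$ lowers $s_w$ and fixes $s_z$ for $z\neq w$. Hence $s_w\leq0$ on the support of $P(\lambda)$.

Now let $\mu$ lie in the support, with $s_w(\mu)=0$. It lies in some summand $h^w(\nu)$ of $P(\lambda)$, and $\nu\neq\mu$ would give $s_w(\nu)>0$. So $h^w(\mu)$ is contained in the support. Along a chain from $\lambda$ with distinct walls, $s_w$ is zero until the wall $w$ is used. So the whole chain lies in the support, and consists of cores.

\mdef\label{pa:two}
\emph{The case $p=2$.} The cores are the staircases $(c,c-1,\dots,1)$. If $\delta$ is even, each reflection moves beads by even amounts, so no word of a core contains a $1$. Every core is then tame, with $H(\lambda)=\lambda$, and the argument of (\ref{pa:equal}) applies.

Let $\delta$ be odd. For $c\geq2$ the top two beads form a cap at the wall just above the second bead. Flipping it removes one box from each of the first two rows. For $c\geq3$ the result is not a core, and it occurs in $P(\lambda)$ by Lemma~\ref{le:up}(I). The remaining cores $\emptyset$, $(1)$ and $(2,1)$ are tame, and their only arc is the one taking $(2,1)$ to $(1)$. As $\dim\Delta_3((1))=3$ and $\dim L_3((2,1))=2$, we have $D_{(2,1),(1)}\leq1$. So (\ref{pa:equal}) applies again. This proves Theorem~\ref{th:main}. \qed

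\mdef
\emph{Examples.} If all hook lengths of $\lambda$ are less than $p$, then every partition contained in $\lambda$ is a core, so $\lambda$ is tame. This is the range of \cite{LT}. By Theorem~\ref{th:blocks}, every member of a block consisting of cores is also tame.

For $p=5$ and $\delta=-6$, the partition $(4,3,1,1,1)$ has a hook of length $8$. Its beads are $7,5,2,1,0,-2,-3,\dots$. It is tame, with arcs $\{0,1\}$ at $w=0$ and $\{5,7\}$ at $w=5$. So
\[
P(4,3,1,1,1)=(4,3,1,1,1)+(4,3,1)+(2,1,1,1,1)+(2,1,1).
\]
More generally, give the $\ell$ tracks state $U_1$ with any distinct centres in $p\Z$, and fill track $0$ at least up to the highest centre. The height of track $0$ can be chosen to give any residue of $\delta$. The result is tame, with an arc of type III at each of $(p-1)/2$ different walls.

\section{Background: $p$-Kazhdan--Lusztig polynomials}\label{s:back}

We now turn to the whole matrix. The prime $p$ is arbitrary, and we may take $k$ algebraically closed.

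\mdef
Let $m\geq4$ be even and $G=\mathrm{Spin}_{2m}$, with maximal torus $\TT$, Weyl group $W$ and weight lattice $X=\Z^m\cup(\Z+\frac12)^m$. As positive roots we take $\epsilon_i-\epsilon_j$ and $-\epsilon_i-\epsilon_j$ for $i<j$. Then
\[
\rho=(0,-1,\dots,-(m-1)),
\]
and the longest element of $W$ is $-1$. Write $g\cdot\sigma=g(\sigma+\rho)-\rho$.

Let $V(\sigma)$, $L_G(\sigma)$ and $T(\sigma)$ be the Weyl, simple and indecomposable tilting modules of highest weight $\sigma$, and let $\chi$ denote the Weyl character. Put $\|\sigma\|=\max_\alpha|\langle\sigma,\alpha^\vee\rangle|$, the maximum being over all roots. This norm is $W$-invariant and is monotone for the usual order on dominant weights. We have $\|\rho\|=2m-3$.

\mdef
The affine Weyl group is generated by $W$ and the translations by $p$ times the roots. Let $a,b\in X$ be strictly dominant. If they lie in one orbit, write $a=yc$ and $b=xc$, with $c$ in the closed fundamental alcove and $x,y$ longest in their cosets modulo the stabiliser of $c$. Put
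\[
n_p(a,b)={}^pn_{y,x}(1),
\]
where ${}^pn_{y,x}$ is the antispherical $p$-Kazhdan--Lusztig polynomial. If $a,b$ lie in different orbits put $n_p(a,b)=0$. The theorem of Riche and Williamson \cite[\S1.9]{RW} says that, for every $p$, the Weyl filtration multiplicities of tilting modules are
\begin{equation}\label{eq:RW}
(T(b-\rho):V(a-\rho))=n_p(a,b).
\end{equation}

Sobaje \cite{So}, building on work of Andersen and of Parshall and Scott, showed that tilting characters determine simple characters for all $p$. We need the following explicit form of this. The second step of the proof is a version of the Parshall--Scott theorem as treated in \cite[\S3]{So}.

\begin{pr}\label{pr:tilt}
Let $\sigma,\tau$ be dominant, and let $q$ and $Q$ be powers of $p$ with $Q\geq4mq$. Suppose that $\|\sigma\|$, $\|\tau\|$ and the coefficients of $\sigma-\tau$ on the simple roots are all less than $q$. Then
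\[
[V(\sigma):L_G(\tau)]=\sum_{g\in W}\sgn(g)\,
n_p\bigl((Q-q)\rho+g(\sigma+\rho),\ (Q+q)\rho-(\tau+\rho)\bigr).
\]
The term indexed by $g$ vanishes unless $g\cdot\sigma\geq\tau$.
\end{pr}

\begin{proof}
Put $\beta=(Q-q)\rho$. Each $g\cdot\sigma+\beta$ is dominant, since $\|\sigma+\rho\|<Q-q$.

\emph{Step 1.} The module $L_G(\beta)$ is a Frobenius twist of a Steinberg module. Each of its weights is $\beta$ minus $q$ times a sum of positive roots. All composition factors of $V(\sigma)$ are $q$-restricted, so Steinberg's tensor product theorem gives
\[
[V(\sigma):L_G(\tau)]=[V(\sigma)\otimes L_G(\beta):L_G(\tau+\beta)].
\]
By Brauer's formula \cite[II.5.8]{J}, the tensor product has character $\sum_\eta\chi(\sigma+\eta)$, summed over the weights of $L_G(\beta)$ with multiplicity. A nonzero term equals $\sgn(g)\chi(g\cdot\sigma+g\eta)$, where $g\cdot\sigma+g\eta$ is dominant. If this term involves $L_G(\tau+\beta)$, then
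\[
\sigma-\tau\geq g\cdot\sigma-\tau\geq\beta-g\eta,
\]
and our hypothesis forces $g\eta=\beta$. The weights $g^{-1}\beta$ are distinct and have multiplicity one. Hence
\begin{equation}\label{eq:alt}
[V(\sigma):L_G(\tau)]=\sum_{g\in W}\sgn(g)\,[V(g\cdot\sigma+\beta):L_G(\tau+\beta)].
\end{equation}

\emph{Step 2.} Let $Q=p^s$, let $G_s$ be the $s$-th Frobenius kernel, and let $\mathrm{St}=L_G((Q-1)\rho)$. The weight $\gamma=(q-1)\rho-\tau$ is dominant, and $2\|\gamma\|<Q$. The module $T=T((Q-1)\rho+\gamma)$ is a summand of the tilting module $E=\mathrm{St}\otimes T(\gamma)$, so it is projective over $G_s\TT$. Any dominant weight $Q\eta$ of the $G$-module
\[
\End_{G_s}(E)=\Hom_{G_s}(\mathrm{St},\ \mathrm{St}\otimes T(\gamma)\otimes T(\gamma)^*)
\]
satisfies $Q\eta\leq2\gamma$, so $\eta=0$. Thus $G$ acts trivially on $\End_{G_s}(E)$, and $T$ stays indecomposable over $G_s\TT$. An indecomposable projective $G_s\TT$-module is determined by its highest weight \cite[II.11.6]{J}. This identifies $T$ with the projective cover of the simple module of highest weight $(Q-1)\rho-\gamma=\tau+\beta$.

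\emph{Step 3.} Let $\nu=g\cdot\sigma+\beta$, and let $\nabla(\nu)$ be the induced module, which has the same character as $V(\nu)$. If $\eta$ is dominant and $\tau+\beta+Q\eta\leq\nu$, then $Q\|\eta\|\leq\|\sigma\|$, so $\eta=0$. Thus the only composition factors of $\nabla(\nu)$ not killed by the exact functor $\Hom_{G_s}(T,-)$ are the copies of $L_G(\tau+\beta)$. So $\Hom_{G_s}(T,\nabla(\nu))$ is a trivial $G$-module, and
\[
[V(\nu):L_G(\tau+\beta)]=\dim\Hom_G(T,\nabla(\nu))=(T:V(\nu)).
\]
Substitute this in (\ref{eq:alt}) and apply (\ref{eq:RW}). The last claim is clear from (\ref{eq:alt}).
\end{proof}

\section{The spin group action}\label{s:spin}

We realise $B_n$ on a weight space of a tensor power of the spin representation. Over $\C$ this is skew Howe duality \cite{Howe}; for Howe duality in positive characteristic see \cite{AR}. The point here is that the orthogonal group is needed only over $\C$, so the prime $2$ causes no trouble.

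Fix a positive integer $N\geq2n$ with $N\equiv\delta\pmod p$. For a partition $\mu$ with at most $m$ parts put
\[
\mu^\dagger=\mu-\tfrac N2(1,\dots,1)\in X.
\]
If $\mu\in\Lambda^n$ then $\mu^\dagger$ is dominant. Note that $\mu^\dagger+\rho$ consists of the first $m$ entries of $e_N(\mu)$.

\begin{pr}\label{pr:spin}
Let $\lambda,\mu\in\Lambda^n$ have at most $m$ parts, and suppose $L_n(\lambda)\neq0$. Then
\[
D_{\lambda\mu}=[V(\mu^\dagger):L_G(\lambda^\dagger)].
\]
\end{pr}

\begin{proof}
Increasing $m$ does not change the right side. Indeed $\mu^\dagger-\lambda^\dagger$ lies in the root lattice of the Levi subgroup on the original $m$ coordinates, so the multiplicity can be computed there \cite[II.5.21]{J}. We may therefore assume $m\geq n$.

\emph{The module.} Let $M$ be the exterior algebra over $\Z$ on generators $\xi_{ai}$, for $1\leq a\leq N$ and $1\leq i\leq m$, with odd derivations $\partial_{ai}$. The operators
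\[
E_{ij}=\sum_a\xi_{ai}\partial_{aj}\ \ (i\neq j),\qquad
X_{ij}=\sum_a\xi_{ai}\xi_{aj},\qquad
Y_{ij}=\sum_a\partial_{aj}\partial_{ai}\ \ (i<j)
\]
give the action of Chevalley root vectors of $\mathfrak{so}_{2m}$ on the $N$-th tensor power of the spin representation. So $M$ is stable under the Kostant $\Z$-form of the enveloping algebra. Let $A$ be the image of this $\Z$-form in $\End_\Z(M)$. It contains the projections onto the weight spaces, since integer-valued polynomials take arbitrary integer values on a finite set of weights. It commutes with the action of $O_N(\C)$ on the index $a$.

For $l\leq n$ let $1_l\in A$ be the projection onto the weight $(1^l)^\dagger$. Identify $1_lM$ with $(\Z^N)^{\otimes l}$ by means of the basis $\xi_{a_11}\cdots\xi_{a_ll}$.

\emph{The algebra.} Brauer diagrams with parameter $N$ act between these tensor powers in the usual way. Up to sign, $X_{l+1,l+2}$ and $Y_{l+1,l+2}$ create and contract a pair of tensor factors, and
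\[
\exp(E_{i,i+1})\exp(-E_{i+1,i})\exp(E_{i,i+1})\in A
\]
transposes two adjacent factors. So every diagram in $\Br(l',l)$, with $l,l'\leq n$, acts by an element of $1_{l'}A1_l$.

Conversely, an element of $1_nA1_n$ commutes with $O_N(\C)$, so it is a complex combination of diagrams \cite{Brauer}. Given a diagram, label its $n$ lines by distinct elements of $\{1,\dots,N\}$. This specifies a matrix entry which is $1$ for that diagram and $0$ for every other. So the diagrams act independently, and the coefficients in the combination are integers. We have proved that
\begin{equation}\label{eq:corner}
1_nA1_n=B^\Z_n(N).
\end{equation}

\emph{The cell modules.} Let $\nu\in\Lambda^n$ have size $l$. Choose $n$ independent vectors spanning an isotropic subspace of $\C^N$, and let $\eta_{ai}$ be the corresponding combinations of the generators with second index $i$. The product of the $\eta_{ai}$ with $a\leq\nu_i$ has weight $\nu^\dagger$, and is killed by $E_{ij}$ and $Y_{ij}$ for $i<j$. So the rational Weyl module $V_\Q=V_\Q(\nu^\dagger)$ embeds in $\Q\otimes M$. Hence its Weyl lattice is an $A$-module, and $V(\nu^\dagger)$ is a $k\otimes A$-module.

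We have $1_{l'}V_\Q=0$ for $l'<l$. Also $1_lV_\Q$ is the $(1^l)$-weight space of the simple $GL_m$-module of highest weight $\nu$. The permutation matrices act on this space as on $\mathcal S(\nu)$. They differ from the place permutations by the sign character, because the $\xi_{ai}$ anticommute. So $1_lV_\Q\cong\mathcal S(\nu^T)$ for the diagram action.

Applying diagrams now gives a homomorphism $\Delta_n^\Q(\nu)\to1_nV_\Q$. It is nonzero, since creating a pair and then contracting it multiplies by $N$. As $\Q\otimes A$ is semisimple, (\ref{eq:corner}) shows that both modules are simple. So the map is an isomorphism. Two lattices in one rational module have the same composition factors modulo $p$. Thus, in the Grothendieck group of $B_n(\delta)$,
\[
[\Delta_n(\nu)]=[1_nV(\nu^\dagger)]=\sum_{\theta}\,[V(\nu^\dagger):L_G(\theta)]\;[1_nL_G(\theta)].
\]

\emph{The labels.} The nonzero modules $1_nL_G(\theta)$ are simple and pairwise non-isomorphic \cite[6.2]{Green}. For such a module, $\theta$ is a dominant weight of $M$ with $\theta\geq(1^n)^\dagger$. So $\theta=\kappa^\dagger$ for some $\kappa\in\Lambda^n$. Moreover $\kappa^\dagger\leq\nu^\dagger$ implies $\nu\preceq\kappa$. Hence $\kappa$ is the $\prec$-greatest $\nu$ for which $1_nL_G(\kappa^\dagger)$ occurs in $\Delta_n(\nu)$. By (\ref{pa:cell}) this means that $1_nL_G(\kappa^\dagger)\cong L_n(\kappa)$. Comparing coefficients of $[L_n(\lambda)]$ gives the result.
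\end{proof}

\section{The $p$-Kazhdan--Lusztig polynomial Theorem}\label{s:KL}

\begin{theo}\label{th:KL}
Let $k$ have characteristic $p>0$, and let $\delta\in\Z$. Let $\lambda,\mu\in\Lambda^n$, with $L_n(\lambda)\neq0$. Choose
\begin{itemize}
\item an even $m\geq4$ such that $\lambda$ and $\mu$ have at most $m$ parts;
\item a positive integer $N\geq2n$ with $N\equiv\delta\pmod p$;
\item powers $q,Q$ of $p$ with $q>N$ and $Q\geq4mq$.
\end{itemize}
Truncate $e_N$ to its first $m$ entries. Then, in affine type $D_m$,
\[
[\Delta_n(\mu):L_n(\lambda)]=\sum_{g\in S_m}\sgn(g)\;
n_p\bigl((Q-q)\rho+g\,e_N(\mu),\ (Q+q)\rho-e_N(\lambda)\bigr).
\]
\end{theo}

\begin{proof}
Put $\sigma=\mu^\dagger$ and $\tau=\lambda^\dagger$. Their entries have absolute value at most $N/2$, so $\|\sigma\|,\|\tau\|\leq N<q$. The entries of the fundamental coweights have absolute value at most $1$. So the coefficients of $\sigma-\tau=\mu-\lambda$ on the simple roots are at most $2n<q$. Propositions~\ref{pr:spin} and \ref{pr:tilt} now give the stated formula, but summed over $W$.

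It remains to discard the elements $g\in W\setminus S_m$, each of which changes at least two signs. The entries of $\sigma+\rho=e_N(\mu)$ are non-positive. Any two of their absolute values have sum at least $N+1-\mu_1-\mu_2>n$. So the coordinate sum of $g\cdot\sigma$ exceeds that of $\sigma$ by more than $2n$, and hence exceeds that of $\tau$. Every positive root has coordinate sum $0$ or $-2$. Therefore $g\cdot\sigma\not\geq\tau$, and the term vanishes.
\end{proof}

If $\delta\in k\setminus\F_p$, then $D_{\lambda\mu}=0$ for $|\lambda|\neq|\mu|$, by Lemma~\ref{le:generic}. For $|\lambda|=|\mu|$ the number does not depend on $\delta$, so Theorem~\ref{th:KL} gives it for any choice of $N\geq2n$. Together with Martin's theorem, this accounts for every field and every parameter.

\medskip\noindent
\textbf{Concluding remarks.}
Theorem~\ref{th:KL} is not a closed form. The $p$-Kazhdan--Lusztig polynomials are computed by an algorithm, and a closed form for all of $D$ would include one for the symmetric groups.

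Nor does Theorem~\ref{th:main} extend to all rows by placing the decomposition matrix of the symmetric groups in front of the product. Take $p=3$ and $\delta=1$. The symmetric group row of $(1^3)$ is $(1^3)+(2,1)$, and $(1)$ lies in both $h_{-2}((1^3))$ and $h_1((2,1))$. Such a product would therefore give $D_{(1^3),(1)}\geq2$. But the radical of the form on $\Delta_3((1))$ is the sum-zero submodule of the permutation module of $S_3$. It contains the trivial and sign modules once each, so $D_{(1^3),(1)}=1$.

\end{document}
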